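\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Hel}{\mathcal H}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Helson matrices are not complemented in Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig and Miheisi proved that averaging projections onto Helson matrices
with non-negative multiplicative weights are unbounded on the Schatten class
$S_q$ for $q\ne2$. We prove that there is no bounded projection of any kind.
In fact, the space of Helson matrices in $S_q$ is not isomorphic to a
complemented subspace of $S_q$. For $q>2$ we compute the exact projection
constant of every homogeneous part. For $q<2$ we show that the part of degree
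$m$ is complemented if and only if $m\le2$. We also find the sharp growth
exponents of the projection constants of the two natural finite truncations.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_q$, $1\le q\le\infty$, be the Schatten class on $\ell^2(\N)$, where
$S_\infty$ denotes the compact operators. The \emph{Helson matrix} with symbol
$\varrho\colon\N\to\C$ is $M_\varrho=(\varrho(ab))_{a,b\ge1}$. Let $\Hel_q$ be
the space of Helson matrices in $S_q$. For $\Lambda\subset\N$, let
$\Hel_q(\Lambda)$ be the subspace of those whose symbol is supported in
$\Lambda$.

\subsection*{Previous results}
The classical Hankel matrices are complemented in $S_q$ for every
$1\le q<\infty$. For $1<q<\infty$, Peller proved that the averaging projection
is bounded. For $q=1$, suitable weighted averages are bounded. See
\cite[Ch.~6.5]{Peller} and \cite{BW}.

For Helson matrices, Brevig and Miheisi \cite{BM} studied the weighted averages
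\[
 \mathcal P_\Phi A=M_\varrho,\qquad
 \varrho(k)=\sum_{ab=k}\Phi(a,b)A_{a,b},\qquad\text{where }
 \sum_{ab=k}\Phi(a,b)=1 .
\]
They asked whether some $\mathcal P_\Phi$ is bounded on $S_q$ for some
$1\le q<\infty$, $q\neq2$. Their main theorem \cite[Theorem~2]{BM} gives a
negative answer when $\Phi$ is \emph{non-negative and multiplicative}, a class
that includes the orthogonal projection. They also noted that the
non-existence of bounded projections for $q=\infty$ is inherited from Hankel
matrices. To my knowledge these are the best results to date. For finite
$q\ne2$ they leave open whether $\Hel_q$ is complemented in $S_q$.

\subsection*{New results}
Below, $L_q(\M,\tau)$ is the noncommutative $L_q$-space of a von Neumann
algebra $\M$ with a normal semifinite faithful trace $\tau$; see \cite{PX}.
The class $S_q$ is one example.

\begin{theorem}\label{thm:main}
Let $1\le q\le\infty$, $q\ne2$. There is no bounded projection from $S_q$ onto
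$\Hel_q$. More strongly, $\Hel_q$ is not isomorphic, as a Banach space, to a
complemented subspace of $S_q$. If $q<2$, it is not isomorphic to a
complemented subspace of any $L_q(\M,\tau)$.
\end{theorem}

In particular, $\mathcal P_\Phi$ is unbounded for every complex weight $\Phi$.
This answers the question of \cite{BM} completely. The last assertion of
Theorem~\ref{thm:main} is not claimed for $q>2$.

For a subspace $X$ of a Banach space $E$, let $\lambda(X,E)$ be the infimum of
the norms of the projections from $E$ onto $X$. For any Banach space $X$, put
\[
 \gamma(X,E)=\inf\{\|J\|\|Q\|:\ J\colon X\to E,\ Q\colon E\to X,\
 QJ=\mathrm{id}_X\},
\]
with $\inf\emptyset=\infty$. Then $\gamma\le\lambda$, and $\gamma(X,E)$ is
finite exactly when $X$ is isomorphic to a complemented subspace of $E$. Let
$\Omega_m$ be the set of positive integers with exactly $m$ prime factors,
counted with multiplicity. When $q=\infty$, $\ell^q$-sums are read as maxima.

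\begin{theorem}\label{thm:hom}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] If $2<q\le\infty$, then
\[
 \lambda(\Hel_q(\Omega_m),S_q)=\gamma(\Hel_q(\Omega_m),S_q)
 =2^{-1/q}\Bigg(\sum_{j=0}^m\binom mj^{q/2}\Bigg)^{1/q}.
\]
\item[(b)] Let $1\le q<2$. If $m\le2$, then $\Hel_q(\Omega_m)$ is complemented
in $S_q$. If $m\ge3$, then $\gamma(\Hel_q(\Omega_m),L_q(\M,\tau))=\infty$ for
every $(\M,\tau)$.
\end{enumerate}
\end{theorem}

To obtain a finite-dimensional problem, one can truncate either the matrix or
the symbol. Write $[N]=\{1,\dots,N\}$. Let $S_q^N$ be the space of $N\times N$
matrices with the Schatten norm, and let $\mathcal T_q^N$ be its subspace of
matrices $(\varrho(ab))_{a,b\le N}$. Throughout the paper,
\[
 \theta=\Big|\frac1q-\frac12\Big|,\qquad \frac1q+\frac1{q'}=1 .
\]

\begin{theorem}\label{thm:fin}
Fix $1\le q\le\infty$, $q\ne2$.
\begin{enumerate}
\item[(a)] There is an absolute constant $c>0$ such that, for $N\ge2$,
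\[
 c\,N^\theta(\log N)^{-2\theta}\le\lambda(\mathcal T_q^N,S_q^N)\le N^\theta .
\]
\item[(b)] As $N\to\infty$,
\[
 \lambda(\Hel_q([N]),S_q)=
 \begin{cases}
 N^{\theta/2+o(1)},& q<2,\\[3pt]
 \exp\Big(\big(\tfrac{\log2}{2}+o(1)\big)\dfrac{\log N}{\log\log N}\Big),& q>2.
 \end{cases}
\]
\item[(c)] The orthogonal projection $\mathcal P_N$ of $S_2$ onto
$\Hel_2([N])$ has norm $N^{\theta/2+o(1)}$ on $S_q$.
\end{enumerate}
\end{theorem}

Thus $\mathcal P_N$ has the optimal exponent when $q<2$, but is far from
optimal when $q>2$.

Finally, let $\Sigma_d$ be the set of integers all of whose prime factors are
among the first $d$ primes. Then $\Hel_q(\Sigma_d)$ is the space of
$d$-variable Hankel matrices of class $S_q$.

\begin{corollary}\label{cor:dim}
Let $1\le q<\infty$, $q\ne2$. There is $c_q>0$ such that
$\lambda(\Hel_q(\Sigma_d),S_q)\ge e^{c_qd}$ for all sufficiently large $d$.
\end{corollary}

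For $1<q<\infty$, exponential growth is the correct order. Indeed, the Hankel
averaging projection tensored with the identity of $S_q$ is bounded
\cite{dlS}. Applying it in each variable gives an upper bound $C_q^d$.

\subsection*{Methods and credit}
The proof in \cite{BM} tensorizes a one-variable estimate, which is why it
needs multiplicative weights. We instead compare the blocks into which a
homogeneous Helson matrix splits. Several classical ideas are used.
Lemma~\ref{lem:big} uses the splitting of sequences in $S_q$ into row, column
and diagonal parts, as in Arazy and Lindenstrauss \cite{AL}. The sequences to
which we apply it are modelled on Rosenthal's spaces \cite{Ros}.
Lemma~\ref{lem:small} is a disjointification argument in the style of Kadec
and Pe{\l}czy\'nski \cite{KP}; see \cite{RX} for the noncommutative theory.
Lemma~\ref{lem:avg} uses Rudin's averaging method \cite{Rudin}. Symbols spread
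evenly over many variables were used for Nehari's problem in \cite{OCS}. All
three lemmas are proved here.

\section{Blocks}

A \emph{block} of a matrix is its restriction to a set of rows and a set of
columns, extended by zero. Suppose that $A_1,\dots,A_r$ are blocks of $A$ whose
row sets are pairwise disjoint and whose column sets are pairwise disjoint.
Then
\begin{equation}\label{eq:pinch}
 \Big(\sum_i\|A_i\|_q^q\Big)^{1/q}=\Big\|\sum_iA_i\Big\|_q\le\|A\|_q .
\end{equation}
For the inequality, write $A_i=e_iAf_i$ with coordinate projections $e_i,f_i$,
and average $(\sum\varepsilon_ie_i)A(\sum\varepsilon_if_i)$ over all signs
$\varepsilon_i$.

For $\varrho$ supported in $\Omega_m$ and $0\le j\le m$, let $B_j\varrho$ be
the block of $M_\varrho$ with rows in $\Omega_j$ and columns in
$\Omega_{m-j}$. Then
\begin{equation}\label{eq:blocks}
 M_\varrho=\sum_{j=0}^mB_j\varrho,\qquad
 \|M_\varrho\|_q=\Big(\sum_{j=0}^m\|B_j\varrho\|_q^q\Big)^{1/q}.
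\end{equation}
The block $B_{m-j}\varrho$ is the transpose of $B_j\varrho$, and $B_0\varrho$
is a single row. An integer in $\Omega_m$ has at most $\binom mj$ divisors in
$\Omega_j$. Hence
\begin{equation}\label{eq:HS}
 \|B_0\varrho\|_q=\|B_m\varrho\|_q=\|\varrho\|_2,\qquad
 \|B_j\varrho\|_2\le\binom mj^{1/2}\|\varrho\|_2 .
\end{equation}
By \eqref{eq:pinch}, restricting the symbol to $\Omega_m$ is a contractive
projection of $\Hel_q$ onto $\Hel_q(\Omega_m)$. Therefore
\[
 \gamma(\Hel_q,E)\ge\gamma(\Hel_q(\Omega_m),E)
\]
for all $m$ and $E$. The constant in Theorem~\ref{thm:hom}(a) tends to
infinity with $m$. So \emph{Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:hom}}.

We will use the following example twice. Let $\Pi$ be a set of $n>m$ primes
and put $D=\binom nm$. The \emph{flat symbol} $\varrho_\Pi$ equals $D^{-1/2}$
on the products of $m$ distinct primes from $\Pi$, and vanishes elsewhere.
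Thus $\|\varrho_\Pi\|_2=1$. The block $B_j\varrho_\Pi$ has $D\binom mj$
non-zero entries, which lie in $\binom nj$ rows and $\binom n{m-j}$ columns.
Testing it on constant vectors gives
\begin{equation}\label{eq:flat}
 \|B_j\varrho_\Pi\|_q\ge\|B_j\varrho_\Pi\|_\infty
 \ge\frac{\binom mj D^{1/2}}{\binom nj^{1/2}\binom n{m-j}^{1/2}}
 \ge\binom mj^{1/2}\Big(1-\frac mn\Big)^{m/2}.
\end{equation}
The last step uses $D\ge(n-m)^m/m!$ and $\binom ni\le n^i/i!$.

\section{Proof of Theorem~\ref{thm:hom}(a)}

\begin{lemma}\label{lem:big}
Let $2<q\le\infty$, and let $X$ be isomorphic to a Hilbert space. Let $(x_k)$
be a weakly null sequence in $X$ with $\|x_k\|\ge\alpha$. Suppose that
$\beta>0$ and that every subsequence satisfies
\[
 \limsup_{L\to\infty}L^{-1/2}\|x_{k_1}+\dots+x_{k_L}\|\le\beta .
\]
Then $\gamma(X,S_q)\ge\alpha/\beta$.
\end{lemma}

\begin{proof}
Let $J\colon X\to S_q$ and $Q\colon S_q\to X$ satisfy $QJ=\mathrm{id}_X$. Let
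$e_n$ be the projection onto the first $n$ coordinates of $\ell^2$, and put
$T_nA=(1-e_n)A(1-e_n)$.

\emph{Step 1: $\|QT_n\|\to0$.} These norms are non-increasing. Suppose that
they all exceed some $\delta>0$. Finitely supported matrices are dense in
$S_q$. So there are disjoint finite intervals $I_1,I_2,\dots$ and matrices
$D_l$ supported in $I_l\times I_l$, with $\|D_l\|_q\le1$ and
$\|QD_l\|>\delta$. Apply the parallelogram law in an equivalent Hilbert norm
on $X$. It gives a constant $c_X>0$ and, for each $L$, signs such that
\[
 c_X\delta L^{1/2}\le\Big\|\sum_{l\le L}\pm QD_l\Big\|\le\|Q\|L^{1/q}.
\]
This is impossible for large $L$.

\emph{Step 2.} Fix $n$, and put
\[
 A_k=Jx_k,\qquad R_k=e_nA_k(1-e_n),\qquad C_k=(1-e_n)A_ke_n .
\]
For fixed $k$, the $n\times n$ matrices $e_nA_le_n$, $R_lR_k^*$ and $C_k^*C_l$
depend linearly and continuously on $A_l$. Since $(A_l)$ is weakly null, they
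tend to zero in norm as $l\to\infty$. Passing to a subsequence, we may assume
that
\[
 R_kR_k^*\to G,\qquad C_k^*C_k\to H,\qquad
 \sum_{k<l}\big(\|R_lR_k^*\|+\|C_k^*C_l\|\big)<\infty ,
\]
where $G$ and $H$ are positive semidefinite $n\times n$ matrices. Put
\[
 \widetilde R_L=L^{-1/2}\sum_{k\le L}R_k,\qquad
 \widetilde C_L=L^{-1/2}\sum_{k\le L}C_k .
\]
Then also $\widetilde R_L\widetilde R_L^*\to G$ and
$\widetilde C_L^*\widetilde C_L\to H$.

For any $R=e_nR(1-e_n)$ and $C=(1-e_n)Ce_n$ we have
$\|R+C\|_q=\|(RR^*)^{1/2}\oplus(C^*C)^{1/2}\|_q$. Consequently
\[
 \lim_k\|R_k+C_k\|_q=\|G^{1/2}\oplus H^{1/2}\|_q
 =\lim_L\|\widetilde R_L+\widetilde C_L\|_q\le\beta\|J\| .
\]
The inequality follows from \eqref{eq:pinch}, applied to
$L^{-1/2}\sum_{k\le L}A_k$. Now
\[
 x_k=Q(e_nA_ke_n)+Q(R_k+C_k)+QT_nA_k .
\]
Letting $k\to\infty$ along the subsequence gives
\[
 \alpha\le\beta\|J\|\|Q\|+\|QT_n\|\,\|J\|\sup_k\|x_k\|,
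\]
where the supremum is over the original sequence. Let $n\to\infty$ and use
Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(a)]
Write $\Gamma=\big(\sum_j\binom mj^{q/2}\big)^{1/q}$. Since
$\|\cdot\|_q\le\|\cdot\|_2$, formulas \eqref{eq:blocks} and \eqref{eq:HS} give
\begin{equation}\label{eq:hilb}
 \|\varrho\|_2\le\|M_\varrho\|_q\le\Gamma\|\varrho\|_2
\end{equation}
for $\varrho$ supported in $\Omega_m$.

\emph{Upper bound.} Given $A\in S_q$, put $\varrho(k)=(A_{1,k}+A_{k,1})/2$ for
$k\in\Omega_m$, and $\varrho(k)=0$ otherwise. Let $r$ and $c$ be the
$\ell^2$-norms of $(A_{1,k})_{k\in\Omega_m}$ and $(A_{k,1})_{k\in\Omega_m}$.
Since $1\notin\Omega_m$, \eqref{eq:pinch} gives
\[
 \|\varrho\|_2\le\frac{r+c}2\le2^{-1/q}(r^q+c^q)^{1/q}\le2^{-1/q}\|A\|_q .
\]
So $A\mapsto M_\varrho$ is a projection onto $\Hel_q(\Omega_m)$ of norm at
most $2^{-1/q}\Gamma$.

\emph{Lower bound.} By \eqref{eq:hilb}, $X=\Hel_q(\Omega_m)$ is isomorphic to
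a Hilbert space. Fix $n>m$, take pairwise disjoint sets $\Pi_1,\Pi_2,\dots$ of
$n$ primes each, and let $x_k$ be the Helson matrix with symbol
$\varrho_{\Pi_k}$. These symbols are orthonormal, so $(x_k)$ is weakly null.
By \eqref{eq:blocks} and \eqref{eq:flat},
\[
 \|x_k\|_q\ge(1-m/n)^{m/2}\,\Gamma .
\]
Consider a sum of $L$ distinct $x_k$. Its blocks $B_0$ and $B_m$ have norm
$L^{1/2}$. For $0<j<m$, the blocks $B_j$ of the summands occupy disjoint rows
and disjoint columns, so their sum has norm at most
$\binom mj^{1/2}L^{1/q}=o(L^{1/2})$. Thus Lemma~\ref{lem:big} applies with
$\beta=2^{1/q}$, and
\[
 \gamma(X,S_q)\ge2^{-1/q}(1-m/n)^{m/2}\,\Gamma .
\]
Let $n\to\infty$, and recall that $\gamma\le\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hom}(b)}

Write $L_q=L_q(\M,\tau)$. We identify $L_q^*$ with $L_{q'}$ through the trace,
where $L_\infty=\M$. We use the standard fact that the elements of the
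algebras $e\M e$, with $e$ a projection of finite trace, are dense in $L_q$
for $q<\infty$.

\begin{lemma}\label{lem:small}
Let $1\le q<2$. Let $(x_k)$ be a bounded sequence in $L_q$, and let
$y_k\in L_{q'}$ satisfy $\tau(x_ky_k)=1$ and $\|y_k\|_{q'}\le\eta$. Suppose
that, as $L\to\infty$,
\[
 \Big\|\sum_{k\in F}\pm x_k\Big\|_q\le(\beta+o(1))L^{1/q},\qquad
 \Big\|\sum_{k\in F}\pm y_k\Big\|_{q'}=o(L^{1/2}),
\]
uniformly over all sets $F$ of size $L$ and all signs. Then $\beta\eta\ge1$.
\end{lemma}

\begin{proof}
We claim that, for every $u\in L_q$,
\begin{equation}\label{eq:incr}
 \liminf_{k\to\infty}\ \max_\pm\|u\pm x_k\|_q^q\ge\|u\|_q^q+\eta^{-q}.
\end{equation}
Granting this, we can choose $k_1<k_2<\cdots$ and signs inductively, with an
error of at most $2^{-l}$ at step $l$, so that
$\|\sum_{l\le L}\pm x_{k_l}\|_q^q\ge L\eta^{-q}-1$ for all $L$. This gives
$\beta\ge1/\eta$.

To prove \eqref{eq:incr}, fix a non-zero projection $e\in\M$ of finite trace.
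Put
\[
 z_k=|y_ke|^2+|y_k^*e|^2 ,
\]
a positive element of $L_1$ supported under $e$. Let $Y=\sum_{k\in F}\pm y_k$,
with independent uniform signs. By orthogonality and H\"older's inequality,
\[
 \sum_{k\in F}\tau(z_k)=\mathbb E\big(\|Ye\|_2^2+\|Y^*e\|_2^2\big)
 \le2\tau(e)^{1-2/q'}\,\mathbb E\|Y\|_{q'}^2=o(|F|).
\]
This holds uniformly in $F$, so $\tau(z_k)\to0$.

Choose $\delta_k>0$ with $\delta_k\to0$ and $\tau(z_k)/\delta_k\to0$. Define
the projections
\[
 g_k=e-\mathbf 1_{(\delta_k,\infty)}(z_k),\qquad f_k=1-g_k .
\]
By Chebyshev's inequality, $\tau(e-g_k)\to0$. It follows that
\begin{equation}\label{eq:gug}
 g_kug_k\to eue\quad\text{in }L_q .
\end{equation}
Indeed, for bounded $u$ the difference has norm at most
$2\|u\|_\infty\tau(e-g_k)^{1/q}$, and the general case follows by density.

Next, $g_kz_kg_k\le\delta_kg_k$. So $\|y_kg_k\|_{q'}$ and $\|g_ky_k\|_{q'}$
are both at most $\delta_k^{1/2}\|e\|_{q'}$. Hence
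\[
 y_k-f_ky_kf_k=g_ky_k+f_ky_kg_k\to0\quad\text{in }L_{q'} .
\]
Since $(x_k)$ is bounded, $\tau(f_kx_kf_ky_k)=\tau(x_kf_ky_kf_k)\to1$.
Therefore
\begin{equation}\label{eq:fxf}
 \liminf_k\|f_kx_kf_k\|_q\ge1/\eta .
\end{equation}

As in \eqref{eq:pinch}, every $v\in L_q$ satisfies
$\|v\|_q^q\ge\|g_kvg_k\|_q^q+\|f_kvf_k\|_q^q$. Apply this to $v=u\pm x_k$,
average over the sign, and use convexity of $\|\cdot\|_q^q$. We obtain
\[
 \max_\pm\|u\pm x_k\|_q^q\ge\|g_kug_k\|_q^q+\|f_kx_kf_k\|_q^q .
\]
By \eqref{eq:gug} and \eqref{eq:fxf}, the left side of \eqref{eq:incr} is at
least $\|eue\|_q^q+\eta^{-q}$. Taking the supremum over $e$ proves
\eqref{eq:incr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}(b)]
For $m=1$, the formula $\varrho(p)=A_{1,p}$, for primes $p$, defines a bounded
projection $A\mapsto M_\varrho$, by \eqref{eq:blocks} and \eqref{eq:HS}. For
$m=2$, put $\varrho(pp')=(A_{p,p'}+A_{p',p})/2$ for primes $p,p'$. Then
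\[
 \|\varrho\|_2\le\|B_1\varrho\|_2\le\|B_1\varrho\|_q\le\|A\|_q ,
\]
so this projection has norm at most $3^{1/q}$.

Now let $m\ge3$ and fix $n\ge1$. Our test symbols are slices of the matrix
multiplication tensor. Choose pairwise distinct primes
\[
 u_{ij},\quad v_{jk},\quad w_{ki}\qquad(i,j\in[n],\ k\in\N),
\]
and let $s$ be a product of $m-3$ further distinct primes. Let
$h_k\in\Hel_q(\Omega_m)$ be the Helson matrix whose symbol is the indicator
function of $\{su_{ij}v_{jk}w_{ki}:i,j\in[n]\}$. For a finitely supported
sequence $t$, put $h=\sum_kt_kh_k$.

Classify the factorizations $ab=su_{ij}v_{jk}w_{ki}$ according to which prime
factors of $s$, and which of the letters $u,v,w$, occur in the row index $a$.
This splits $h$ into $2^m$ blocks with pairwise disjoint row sets and pairwise
disjoint column sets. Up to transposition there are four kinds, listed below,
and each kind occurs $2^{m-2}$ times. Any two of the primes
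$u_{ij},v_{jk},w_{ki}$ determine $(i,j,k)$. So in each listed block the rows
have disjoint supports, and the non-zero singular values are the lengths of
the non-zero rows. For $1\le r\le\infty$ this gives:
\[
\begin{array}{c|l|l}
 \text{letter in }a&\text{rows}&S_r\text{-norm}\\ \hline
 \text{none}&\text{one row of length }n\|t\|_2&n\|t\|_2\\
 u&n^2\text{ rows of length }\|t\|_2&n^{2/r}\|t\|_2\\
 v&n\text{ rows of length }\sqrt n\,|t_k|\text{ for each }k&n^{1/2+1/r}\|t\|_r\\
 w&n\text{ rows of length }\sqrt n\,|t_k|\text{ for each }k&n^{1/2+1/r}\|t\|_r
\end{array}
\]
In particular,
\begin{equation}\label{eq:tri}
 \Big\|\sum_kt_kh_k\Big\|_q^q
 =2^{m-2}(n^q+n^2)\|t\|_2^q+2^{m-1}n^{1+q/2}\|t\|_q^q .
\end{equation}

Define functionals on $\Hel_q(\Omega_m)$ by
\[
 \phi_k(M_\varrho)=n^{-2}\sum_{i,j\in[n]}\varrho(su_{ij}v_{jk}w_{ki}).
\]
Then $\phi_k(h_k)=1$. Each integer $su_{ij}v_{jk}w_{ki}$ has exactly one
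factorization in each block. So $\sum_kt_k\phi_k$ is the entrywise bilinear
pairing with $n^{-2}$ times any one of the blocks of $h$. The table with
$r=q'$ gives
\begin{equation}\label{eq:tridual}
 \Big\|\sum_kt_k\phi_k\Big\|
 \le n^{-2}\min\big(n^{2/q'}\|t\|_2,\ n^{1/2+1/q'}\|t\|_{q'}\big).
\end{equation}

Suppose that $J\colon\Hel_q(\Omega_m)\to L_q$ and
$Q\colon L_q\to\Hel_q(\Omega_m)$ satisfy $QJ=\mathrm{id}$. Put $x_k=Jh_k$, and
let $y_k\in L_{q'}$ represent $\phi_k\circ Q$. Since $q<2<q'$ and $n$ is
fixed, \eqref{eq:tri} and \eqref{eq:tridual} show that the hypotheses of
Lemma~\ref{lem:small} hold with
\[
 \beta=2^{(m-1)/q}n^{1/q+1/2}\|J\|,\qquad \eta=n^{-2/q}\|Q\| .
\]
Here the first term of the minimum in \eqref{eq:tridual} gives $\eta$, and the
second gives the bound $O(L^{1/q'})=o(L^{1/2})$. We conclude that
\[
 \|J\|\|Q\|\ge2^{-(m-1)/q}\,n^{1/q-1/2}.
\]
Since $n$ is arbitrary, no such $J$ and $Q$ exist.
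\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:hom}.

\section{Finite truncations}

\subsection{An averaging lemma}
Let $\Pi_1,\dots,\Pi_t$ be disjoint finite sets of primes. For a multi-index
$\nu=(\nu_1,\dots,\nu_t)$, let $\Lambda_\nu$ be the set of squarefree integers
with exactly $\nu_l$ prime factors in $\Pi_l$ for each $l$, and no other prime
factors. Fix $\mu$ with $\mu_l\le|\Pi_l|$ for all $l$, and let $V$ be the space
of symbols supported in $\Lambda_\mu$. For $\varrho\in V$ and $0\le\nu\le\mu$,
let $B_\nu\varrho$ be the block of $M_\varrho$ on the rectangle
$\Lambda_\nu\times\Lambda_{\mu-\nu}$. Then $M_\varrho=\sum_\nu B_\nu\varrho$.
For $t=1$ this agrees with the earlier notation.

\begin{lemma}\label{lem:avg}
Assume one of the following.
\begin{enumerate}
\item[(i)] $P$ is a bounded projection of $S_q$ onto $\Hel_q(\Lambda)$, where
$\Lambda\supset\Lambda_\mu$, and $I=\{\nu:0\le\nu\le\mu\}$.
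\item[(ii)] $P$ is a projection of $S_q^N$ onto $\mathcal T_q^N$. Each
rectangle $\Lambda_\nu\times\Lambda_{\mu-\nu}$ is either contained in $[N]^2$
or disjoint from it, and the set $I$ of those $\nu$ for which it is contained
is non-empty.
\end{enumerate}
Then there is $\nu\in I$ such that
\[
 \|B_{\nu'}\varrho\|_q\le|I|\,\|P\|\,\|B_\nu\varrho\|_q
 \qquad\text{for all }\nu'\in I\text{ and }\varrho\in V .
\]
\end{lemma}

\begin{proof}
In both cases, a matrix in the range of $P$ determines its symbol on
$\Lambda_\mu$. For $\nu\in I$ and $\varrho\in V$, let $W_\nu\varrho\in V$ be
the restriction to $\Lambda_\mu$ of the symbol of $P(B_\nu\varrho)$. The
projection $P$ fixes $\sum_{\nu\in I}B_\nu\varrho$, so
$\sum_{\nu\in I}W_\nu=\mathrm{id}_V$. For $\nu'\in I$, the matrix
$B_{\nu'}W_\nu\varrho$ is a block of $P(B_\nu\varrho)$. Hence
\begin{equation}\label{eq:W}
 \|B_{\nu'}W_\nu\varrho\|_q\le\|P\|\,\|B_\nu\varrho\|_q .
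\end{equation}

Let $\sigma$ be a permutation of $\bigcup_l\Pi_l$ that preserves each $\Pi_l$,
and let $\chi$ assign a sign to each of these primes. Extend both
multiplicatively. The maps $\varrho\mapsto\chi\cdot(\varrho\circ\sigma)$ form
a finite group $G$ of operators on $V$. Each of them acts on $B_\nu\varrho$ by
permuting rows and columns and changing their signs. So every norm
$\varrho\mapsto\|B_\nu\varrho\|_q$ is $G$-invariant. Consequently
\eqref{eq:W} remains true when $W_\nu$ is replaced by
\[
 \overline W_\nu=\frac1{|G|}\sum_{g\in G}g^{-1}W_\nu g .
\]

The operator $\overline W_\nu$ commutes with $G$. Distinct squarefree integers
give distinct characters of the group of signs, so $\overline W_\nu$ is
diagonal. The permutations act transitively on $\Lambda_\mu$, so
$\overline W_\nu=c_\nu\,\mathrm{id}_V$ for a scalar $c_\nu$. Finally,
$\sum_{\nu\in I}c_\nu=1$, so $|c_\nu|\ge1/|I|$ for some $\nu$.
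\end{proof}

\subsection{Symbols defined by matchings}
Take $t=m$, $\mu=(1,\dots,1)$, and $|\Pi_l|=n$ for all $l$. We identify $\nu$
with a subset $S\subset[m]$, and a symbol in $V$ with a function of
$(i_1,\dots,i_m)\in[n]^m$.

Given $r$ disjoint pairs in $[m]$, let $\varrho$ be the indicator function of
the set where $i_l=i_{l'}$ for each pair $\{l,l'\}$, and $i_l=1$ for each
unpaired $l$. Let $\operatorname{cut}(S)$ be the number of pairs with exactly
one element in $S$. The matrix $B_S\varrho$ is a tensor product. Each cut pair
contributes an $n\times n$ identity matrix. Each other pair contributes a row
or column of length $\sqrt n$, and each unpaired index contributes a unit
vector. Hence
\begin{equation}\label{eq:cut}
 \|B_S\varrho\|_q=n^{r/2+(1/q-1/2)\operatorname{cut}(S)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fin}(a)]
Comparing the $S_q^N$-norm with the $S_2^N$-norm shows that the orthogonal
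projection has norm at most $N^\theta$.

For the lower bound we may assume that $N$ is large, since $\lambda\ge1$. By
the prime number theorem, the interval $(N^{1/3},N^{1/2}]$ contains four
disjoint sets of $n\ge c_0\sqrt N/\log N$ primes, where $c_0>0$ is absolute.
A product of two of these primes is at most $N$, and a product of three
exceeds $N$. So Lemma~\ref{lem:avg}(ii) applies to any projection $P$, with
$m=4$ and $I$ the family of the six two-element subsets of $[4]$.

After relabelling, the set provided by the lemma is $S=\{1,2\}$. Put
$S'=\{1,3\}$. If $q<2$, use the pairs $\{1,2\},\{3,4\}$. If $q>2$, use the
pairs $\{1,3\},\{2,4\}$. In both cases \eqref{eq:cut} gives
$\|B_{S'}\varrho\|_q=n^{2\theta}\|B_S\varrho\|_q$. Hence
$\|P\|\ge n^{2\theta}/6$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $1\le q<2$, and let $\Pi_1,\dots,\Pi_{2r+1}$ be disjoint sets of $n$
primes. If $\Lambda$ contains the product set $\Pi_1\cdots\Pi_{2r+1}$, then
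\[
 \lambda(\Hel_q(\Lambda),S_q)\ge2^{-(2r+1)}n^{r\theta}.
\]
\end{proposition}

\begin{proof}
Given a bounded projection, let $S\subset[2r+1]$ be the set provided by
Lemma~\ref{lem:avg}(i). Here $|I|=2^{2r+1}$. Exactly one of $S$ and its
complement has odd size, so there are $r$ disjoint pairs none of which is cut
by $S$. Let $S'$ consist of one element of each pair. By \eqref{eq:cut},
$\|B_{S'}\varrho\|_q=n^{r\theta}\|B_S\varrho\|_q$.
\end{proof}

\subsection{Flat and random symbols}

\begin{proposition}\label{prop:big}
Let $2<q\le\infty$ and $0<\varepsilon<1$. There is an integer
$K=K(q,\varepsilon)$ such that the following holds for all $m\ge1$. If $\Pi$
is a set of $Km$ primes, and $\Lambda$ contains all products of $m$ distinct
primes from $\Pi$, then
\[
 \lambda(\Hel_q(\Lambda),S_q)\ge(m+1)^{-3/2}\,2^{(1-\varepsilon)m/2}.
\]
\end{proposition}

\begin{proof}
Put $\kappa=\min(\theta,1/4)$. By the entropy bound for binomial coefficients,
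there is $\delta\in(0,1/2)$ such that $\binom mj\le2^{\varepsilon m/2}$
whenever $j\le\delta m$. Choose $K\ge2$ with
\[
 1-1/K\ge2^{-\varepsilon/2},\qquad (K-1)^{\kappa\delta}\ge2 .
\]
Put $n=Km$ and $D=\binom nm$.

Let $P$ be a bounded projection onto $\Hel_q(\Lambda)$. Apply
Lemma~\ref{lem:avg}(i) with $t=1$ and $\mu=m$. It gives $j$ such that
\begin{equation}\label{eq:ij}
 \|B_i\varrho\|_q\le(m+1)\|P\|\,\|B_j\varrho\|_q
 \qquad(0\le i\le m,\ \varrho\in V).
\end{equation}
Since $B_{m-j}\varrho$ is the transpose of $B_j\varrho$, we may assume that
$j\le m/2$.

\emph{Case 1: $j\le\delta m$.} Take $\varrho=\varrho_\Pi$ and
$i=\lfloor m/2\rfloor$. By \eqref{eq:HS},
$\|B_j\varrho\|_q\le2^{\varepsilon m/4}$. By \eqref{eq:flat} and
$\binom mi\ge2^m/(m+1)$,
\[
 \|B_i\varrho\|_q\ge(m+1)^{-1/2}\,2^{m/2-\varepsilon m/4}.
\]
Now \eqref{eq:ij} gives the required bound.

\emph{Case 2: $\delta m<j\le m/2$.} Let $\varrho(k)=\pm D^{-1/2}$ for
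$k\in\Lambda_m$, with independent uniform signs, and put $B=B_j\varrho$. Then
\[
 \|B\|_4^4=\sum_{a,a',b,b'}B_{a,b}B_{a,b'}B_{a',b'}B_{a',b}.
\]
A term has non-zero expectation only if the integers $ab,ab',a'b',a'b$ lie in
$\Lambda_m$ and are equal in pairs. This forces $a=a'$ or $b=b'$. (If
$ab=a'b'$ and $ab'=a'b$, multiplying the two equations gives $a=a'$.) The
matrix $B$ has $D\binom mj$ non-zero entries, in $\binom nj$ rows and
$\binom n{m-j}$ columns. Since $j\le m-j\le n/2$, we get
\[
 \mathbb E\|B\|_4^4\le\frac1D\binom mj\left(\binom nj+\binom n{m-j}\right)
 \le2^{m+1}\,\frac{\binom n{m-j}}{\binom nm}\le2^{2m}(K-1)^{-j}.
\]
The last step uses $\binom n{l-1}/\binom nl=l/(n-l+1)\le1/(K-1)$ for
$1\le l\le m$.

Fix signs for which $\|B\|_4\le2^{m/2}(K-1)^{-j/4}$. By \eqref{eq:HS}, also
$\|B\|_2\le2^{m/2}$. For $q\ge4$ we have $\|B\|_q\le\|B\|_4$. For $2<q<4$,
H\"older's inequality gives
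$\|B\|_q\le\|B\|_2^{1-4\theta}\|B\|_4^{4\theta}$. In both cases
\[
 \|B\|_q\le2^{m/2}(K-1)^{-\kappa j}\le2^{-m/2}.
\]
Since $\|B_0\varrho\|_q=1$, inequality \eqref{eq:ij} with $i=0$ gives
$\|P\|\ge2^{m/2}/(m+1)$, which suffices.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fin}(b) and (c)]
First let $q<2$. A matrix supported on $\{(a,b):ab\le N\}$ is supported in the
union of the first $\lfloor\sqrt N\rfloor$ rows and the first
$\lfloor\sqrt N\rfloor$ columns. So its rank is at most $2\sqrt N$, and
\[
 \|\mathcal P_NA\|_q\le(2\sqrt N)^\theta\|\mathcal P_NA\|_2
 \le(2\sqrt N)^\theta\|A\|_2\le(2\sqrt N)^\theta\|A\|_q .
\]
Conversely, fix $r\geq1$. By the prime number theorem, there are $2r+1$
disjoint sets of $n=N^{1/(2r+1)+o(1)}$ primes, all at most $N^{1/(2r+1)}$.
Proposition~\ref{prop:small} gives
\[
 \lambda(\Hel_q([N]),S_q)\ge N^{r\theta/(2r+1)+o(1)}.
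\]
Since $r$ is arbitrary, this proves (b) and (c) for $q<2$. The finite-rank
operator $\mathcal P_N$ is self-adjoint, so it has the same norm on $S_q$ and
on $S_{q'}$. This proves (c) for $q>2$.

It remains to prove (b) for $q>2$. Let $\Delta(N)$ be the largest number of
divisors of an integer $k\le N$. Wigert's theorem \cite[Theorem~317]{HW} gives
\[
 \log\Delta(N)\le(\log2+o(1))\frac{\log N}{\log\log N}.
\]
For $A\in S_q$, put $\varrho(k)=A_{1,k}$ for $k\le N$, and $\varrho(k)=0$
otherwise. Then $A\mapsto M_\varrho$ is a projection onto $\Hel_q([N])$, and
\[
 \|M_\varrho\|_q\le\|M_\varrho\|_2\le\Delta(N)^{1/2}\|\varrho\|_2
 \le\Delta(N)^{1/2}\|A\|_q .
\]
This gives the upper bound.

For the lower bound, fix $\varepsilon\in(0,1)$, take $K$ from
Proposition~\ref{prop:big}, and put
\[
 m=\Big\lfloor(1-\varepsilon)\frac{\log N}{\log\log N}\Big\rfloor .
\]
The $Km$-th prime $p$ satisfies $\log p=(1+o(1))\log\log N$, so $p^m\le N$ for
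large $N$. Proposition~\ref{prop:big}, applied to the first $Km$ primes and
$\Lambda=[N]$, gives
\[
 \log\lambda(\Hel_q([N]),S_q)
 \ge\Big((1-\varepsilon)^2\,\frac{\log2}2+o(1)\Big)\frac{\log N}{\log\log N}.
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
If $q<2$, fix $n$ with $n^\theta\ge8$, and take the largest $r$ with
$(2r+1)n\le d$. Proposition~\ref{prop:small} gives the lower bound $2^{r-1}$.
If $q>2$, apply Proposition~\ref{prop:big} with $\varepsilon=1/2$ and
$m=\lfloor d/K\rfloor$. It gives the lower bound $(m+1)^{-3/2}2^{m/4}$. Both
bounds grow exponentially in $d$.
\end{proof}

\end{document}
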